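\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=cyan]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}
\def\e{\varepsilon}
\newcommand{\wh}{\widehat}

\title[A short proof of the absence of Anosov factors]
{A Short Proof of the Absence of Anosov Factors for DA Local Diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gu and Xia proved that a non-invertible partially hyperbolic $C^1$ local diffeomorphism of the $2$-torus, derived from Anosov and with an expanding direction, is Anosov as soon as it has an Anosov factor. They deduced the existence of open sets of maps without Anosov factors. We give short proofs of both theorems. The rigidity, including the smoothness of the conjugacy along stable leaves, comes from one inequality between lengths of arcs whose exponent improves itself. The open sets are obtained independently, by following two periodic points.
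\end{abstract}

\maketitle

\section{Introduction}

Let $f$ and $g$ be $C^1$ local diffeomorphisms of $\TT^2$. A \emph{semi-conjugacy} from $f$ to $g$ is a continuous surjection $h$ in the homotopy class of the identity with $h\circ f=g\circ h$. When one exists, $g$ is a \emph{factor} of $f$.

By the theorems of Franks \cite{F70} and Shub \cite{Sh69}, a toral Anosov diffeomorphism or expanding map is a factor of every local diffeomorphism homotopic to it. Between these two classes lie the Anosov maps of Ma\~n\'e--Pugh \cite{MP75} and Przytycki \cite{Pr76}.

\begin{defn}
A local diffeomorphism $f$ of $\TT^2$ is \emph{partially hyperbolic} if there are a continuous invariant line field $E^c$ and $k\geq1$ such that, at every point,
\[
\|Df^k|_{T\TT^2/E^c}\|>\max\big\{1,\|Df^k|_{E^c}\|\big\}.
\]
Such an $f$ is an \emph{Anosov map} if it is non-invertible and contracts $E^c$ uniformly; we then write $E^s$ for $E^c$. A \emph{DA map} is a partially hyperbolic local diffeomorphism homotopic to a linear Anosov map.
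\end{defn}

In answer to a question of Buzzi, Gu and Xia showed that the theorems of Franks and Shub have no analogue for Anosov maps.

\begin{maintheorem}[\cite{GX26}]\label{thm A}
The homotopy class of each linear Anosov map of $\TT^2$ contains a non-empty $C^1$-open set of DA maps, none of which is semi-conjugate to an Anosov map.
\end{maintheorem}

They derived this from the following rigidity theorem.

\begin{maintheorem}[\cite{GX26}]\label{thm B}
Let $h$ be a semi-conjugacy from a $C^1$ DA map $f$ to a $C^1$ Anosov map $g$. Then $h$ is a homeomorphism and $f$ is an Anosov map. If $f$ and $g$ are $C^r$ with $r>1$, then $h$ is $C^r$ along each stable leaf.
\end{maintheorem}

The purpose of this paper is to give short proofs of these two theorems.

\begin{rmk}
To our knowledge, the only previous proof is the one in \cite{GX26}. It first shows that a DA map is either special (its unstable direction does not depend on the past) or $u$-accessible, which requires constructing a semi-conjugacy from a single special leaf. The special case is referred to the rigidity theorems of \cite{AGGS23,GX23}. In the accessible case, injectivity, H\"older continuity and hyperbolicity are established in turn.

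We use none of these results, and we need neither shadowing nor the Liv\v{s}ic theorem. Apart from classical facts, our only input is the description of the invariant foliations of an arbitrary DA map by Hall and Hammerlindl \cite{HH21}, on which \cite{GX26} also rests.
\end{rmk}

For Theorem \ref{thm B}, we study the inequality $|h^{-1}(J)|\leq |J|^{\theta-o(1)}$ for short stable arcs $J$ of $g$, without knowing whether $h$ is injective. The argument has three steps.
\begin{enumerate}[label=(\roman*)]
\item By Lebesgue's theorem, the inequality holds with $\theta=1$ for the arcs through some point $z$.
\item Every short arc $J$ has an iterated preimage of length at most $|J|^c$ which can be moved to $z$ by unstable holonomies of bounded size. Here $c>0$ is a constant.
\item Hence the exponent is $1$ on a proportion $c$ of the scales, and any valid exponent $\theta$ improves to $\theta+c(1-\theta)$.
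\end{enumerate}
Starting from $\theta=0$ we reach $\theta=1$. This gives injectivity and hyperbolicity together, and smoothness follows by bounded distortion. It also shows, in class $C^1$, that corresponding periodic points have equal stable Lyapunov exponents. This equality was known for linear $g$ \cite{AGGS23,GX23} and in class $C^r$, $r>1$ \cite{GS22}. Our proof of Theorem \ref{thm A} does not use Theorem \ref{thm B}.

\begin{rmk}
Several ideas are borrowed. Transporting regularity from one point by holonomies, and deducing hyperbolicity from a H\"older bound, come from \cite{GX26}. Playing the exponential density of preimages against an extremal exponent comes from An, Gan, Gu and Shi \cite{AGGS23}; see also \cite{GX23} and, for diffeomorphisms of $\TT^3$, \cite{GS20,HS21}. Our set $\Lambda$ plays the role of the closure of the injectivity set in \cite{GX23}. The proof of (ii) has two cases, which concern $g$ alone. It reproves in a few lines a form of the dichotomy of Gu and Shi \cite{GS22}, and the linearization of special Anosov maps \cite{AH94}. What we add is the single statement (ii), the iteration (iii), and the direct proof of Theorem \ref{thm A}.
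\end{rmk}

\vspace{8pt}\noindent
\textbf{Organization of this paper.}
Section \ref{sec pre} fixes the setting and states the main estimate. Section \ref{sec move} proves step (ii). Section \ref{sec rigidity} proves the estimate and completes Theorem \ref{thm B}. Section \ref{sec example} proves Theorem \ref{thm A}.

\section{Preliminaries}\label{sec pre}

An \emph{arc} is a compact non-degenerate segment of a leaf, and $|\cdot|$ denotes length. The constant $C$ may change from line to line, and $C_\e$ may also depend on $\e$. Constants and $o(\cdot)$ terms are uniform in the points and arcs considered.

\subsection{The linearization}

Let $A$ be a linear Anosov map. Its eigenvalues satisfy $0<|\lambda|<1<|\mu|$ and $d:=|\lambda\mu|\geq2$. We use linear coordinates $x=(x^s,x^u)$ on $\RR^2$ in which $Ax=(\lambda x^s,\mu x^u)$. The symbol $\ZZ^2$ always denotes the lattice of deck transformations.

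\begin{lem}\label{lem lattice}
There is $C_0$ such that $\ZZ^2$ meets every rectangle $\{x^s\in U,\ x^u\in V\}$ with $|U||V|\geq C_0$. In particular, for each $k\geq 0$, both coordinate projections of $A^k\ZZ^2$ are dense in $\RR$.
\end{lem}

\begin{proof}
The eigenvalues are irrational, so $\det(n,An)$ is a non-zero integer for $0\neq n\in\ZZ^2$. This determinant is a fixed multiple of $n^sn^u$, so $|n^sn^u|\geq1/C$. Thus the lattices $\{(tn^s,n^u/t):n\in\ZZ^2\}$, $t>0$, have the same covolume and no short non-zero vectors. Their covering radii are therefore uniformly bounded, which is the assertion.
\end{proof}

\subsection{DA maps on the universal cover}

Let $f$ be a DA map homotopic to $A$, and let $F:\RR^2\to\RR^2$ be a lift. Then $F$ is a diffeomorphism with an invariant splitting $E^c\oplus E^u$ in which $E^u$ is uniformly expanded \cite{MP75}, and $\Delta=F-A$ is $\ZZ^2$-periodic. Franks' map $\Phi_F=(s_F,u_F)$ is given by
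\begin{equation}\label{eq series}
s_F(x)=x^s-\sum_{j\geq1}\lambda^{j-1}\Delta^s(F^{-j}x),\qquad
u_F(x)=x^u+\sum_{j\geq0}\mu^{-j-1}\Delta^u(F^{j}x).
\end{equation}
It is continuous and onto, and it is the only map at bounded distance from the identity with $\Phi_F\circ F=A\circ\Phi_F$. For $n\in\ZZ^2$ and $m\in A^k\ZZ^2$,
\begin{equation}\label{eq deck}
u_F(x+n)=u_F(x)+n^u,\qquad |s_F(x+m)-s_F(x)-m^s|\leq C|\lambda|^k.
\end{equation}
The inequality holds because translation by $m$ does not change the first $k$ terms of the series.

\begin{prop}[{\cite[Sections 2 and 3]{HH21}}]\label{prop HH}
The bundles $E^c$ and $E^u$ are tangent to $F$-invariant foliations of $\RR^2$ by lines, with the following properties.
\begin{enumerate}
\item Each center leaf meets each unstable leaf exactly once.
\item The center leaves are the level sets of $u_F$.
\item For each $R$, the unstable arcs whose endpoints are at distance at most $R$ have uniformly bounded length.
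\end{enumerate}
\end{prop}

The center foliation is $\ZZ^2$-invariant, so by (1) and compactness, (3) holds for center arcs too. We use these two length bounds freely. The next facts are also known \cite{AH94,GX23}, and we include their proof.

\begin{lem}\label{lem s}
The function $s_F$ is constant on unstable leaves and maps each center leaf monotonically onto $\RR$. If $f$ is Anosov, then $\Phi_F$ is a homeomorphism and the unstable leaves are the level sets of $s_F$. In that case, for stable arcs $J$, we have $|J|\to0$ if and only if $|s_F(J)|\to0$, and then $\log|J|/\log|s_F(J)|$ stays between two positive constants.
\end{lem}

\begin{proof}
By the properties of $\Phi_F$, we have $s_F(x)=s_F(y)$ exactly when the backward orbits of $x$ and $y$ stay at bounded distance. This is the case on an unstable leaf. If it is the case for the endpoints of a center arc, then the backward iterates of the arc have bounded length, so $s_F$ is constant on the arc. This proves monotonicity.

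If $f$ is Anosov, there is no such arc. So the proper surjection $\Phi_F$ is injective, and distinct unstable leaves have distinct values of $s_F$. Fix $L\geq1$ such that stable arcs of length at least $L$ have $s_F$-image of length at least $1$. For a short arc $J$, let $j$ be the first time with $|F^{-j}J|\geq L$. Both $|F^{-j}J|$ and $|\lambda|^{-j}|s_F(J)|$ lie in $[1,C]$, so both $-\log|J|$ and $-\log|s_F(J)|$ are comparable to $j$.
\end{proof}

\subsection{The main estimate}

Let $h$ be a semi-conjugacy from $f$ to an Anosov map $g$. Then $g$ is homotopic to $A$, so the above applies to it. Any lift $H$ of $h$ commutes with $\ZZ^2$, and there is a lift $G$ of $g$ with $H\circ F=G\circ H$. By uniqueness,
\begin{equation}\label{eq factor}
\Phi_F=\Phi_G\circ H.
\end{equation}
Hence $H$ maps each center leaf monotonically onto a stable leaf, and for each stable arc $J$ of $G$ the set
\[
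\wh J:=H^{-1}(J)
\]
is a center arc of $F$.

Let $\Lambda$ be the set of points $x$ such that $H$ is non-constant on every center arc centered at $x$. It is invariant under $F$ and $\ZZ^2$. It meets every $\wh J$, since otherwise $H$ would be locally constant on $\wh J$. It is also closed. Indeed, if $H$, or equivalently $s_F$, is constant on a center arc centered at $x$, then $s_F$ is constant on the unstable saturation of this arc, which is a neighborhood of $x$.

Consider the continuous $\ZZ^2$-periodic functions
\[
\phi(x)=\log\|DF|_{E^c(x)}\|,\qquad \psi(x)=\log\|DG|_{E^s(Hx)}\|,
\]
and write $S_k$ for Birkhoff sums under $F$. Since $g$ is Anosov, $S_k\psi\leq C-ak$ for some $a>0$. By the mean value theorem, for each center arc $I$ and each $k\geq 0$ there are $x,y\in I$ with
\begin{equation}\label{eq mvt}
|F^kI|=e^{S_k\phi(x)}|I|,\qquad |G^kHI|=e^{S_k\psi(y)}|HI|.
\end{equation}
For $0\leq\theta\leq1$ we consider two properties:
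\begin{align*}
(P_\theta)&\qquad |\wh J|\leq|J|^{\theta-o(1)}\quad\text{as } |J|\to0;\\
(Q_\theta)&\qquad \sup\nolimits_{\Lambda}S_k(\phi-\theta\psi)\leq o(k)\quad\text{as } k\to\infty.
\end{align*}

\begin{maintheorem}\label{thm C}
Under the $C^1$ assumptions of Theorem \ref{thm B}, properties $(P_1)$ and $(Q_1)$ hold.
\end{maintheorem}

\begin{proof}[Proof of the $C^1$ part of Theorem \ref{thm B}, assuming Theorem \ref{thm C}]
By $(P_1)$, each fiber of $H$ is a point. So $h$ is a homeomorphism and $\Lambda=\RR^2$. By $(Q_1)$, we have $S_k\phi\leq-ak+o(k)$ everywhere. So $f$ is Anosov.
\end{proof}

We may then exchange $f$ and $g$ to get $\sup|S_k(\phi-\psi)|=o(k)$. This gives the equality of stable exponents mentioned in the introduction.

\section{Moving stable arcs of an Anosov map}\label{sec move}

This section involves only $G$, and we write $(s,u)=\Phi_G$. Let $J$ be a stable arc and let $s(y)\in s(J)$. There is a unique stable arc through $y$ with the same $s$-image as $J$. It is an image of $J$ under unstable holonomy, and we say that it is obtained by \emph{sliding $J$ to $y$}. If $J$ and $y$ stay in a bounded set, so does the new arc.

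Two stable arcs are \emph{$R$-related} if, after translating each of them by an element of $\ZZ^2$, they lie in the ball $B(0,R)$ and have the same $s$-image.

\begin{prop}\label{prop move}
For each $z\in\RR^2$ there are $0<c<1$ and $R>0$ with the following property. For every sufficiently short stable arc $J$ there are $k\geq0$, $n\in\ZZ^2$ and stable arcs $J_0,J_1,J_2,J_3$, each $R$-related to the next, such that
\[
G^kJ_0=J+n,\qquad |J_0|\leq|J|^c,\qquad z\in J_3.
\]
\end{prop}

\begin{proof}
\emph{Case 1: $s$ is non-constant on $\gamma+n_0$ for some unstable arc $\gamma$ and some $n_0\in\ZZ^2$.}
By Lemma \ref{lem lattice} and \eqref{eq deck}, every $x\in\RR^2$ has a translate $x^*\in x+\ZZ^2$ with $s(x^*)$ in the interior of $s(\gamma+n_0)$. This condition is open and $\TT^2$ is compact, so $x^*$ can be chosen in a fixed ball. Pick $p(x)\in\gamma$ with $s(p(x)+n_0)=s(x^*)$.

Take $k=0$, a point $x\in J$, and the translate $J_0$ of $J$ through $x^*$. Slide $J_0$ to $p(x)+n_0$ to get $J_1$. Slide $J_1-n_0$ to $p(z)$ to get $J_2$. Finally, slide $J_2+n_0$ to $z^*$ and translate the result by $z-z^*$ to get $J_3$. All three slides take place in a fixed ball.

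\smallskip
\emph{Case 2: for every $n\in\ZZ^2$, the function $s(\cdot+n)$ is constant on unstable leaves.}
Then $s(x+n)=\tau_n(s(x))$ for an action $\tau$ of $\ZZ^2$ by homeomorphisms of $\RR$. Since $|\tau_n(t)-t-n^s|\leq C$, each $\tau_n$ is increasing. If $n^s>0$, then $\tau_n(t)>t$, for otherwise $\tau_{jn}(t)\leq t$ for all $j\geq1$. So $s(x+n)$ is an increasing function of $n^s$. Approximate $n^s$ from both sides by numbers $m^s$ with $m\in A^j\ZZ^2$, apply \eqref{eq deck}, and let $j\to\infty$. We obtain
\[
s(x+n)=s(x)+n^s\qquad\text{for all } x\in\RR^2,\ n\in\ZZ^2.
\]

Let $\delta=|s(J)|$, and let $k$ be the least integer with $|\mu|^k\delta\geq C_0$. By Lemma \ref{lem lattice}, there is $n\in\ZZ^2$ such that $\lambda^ks(z)\in s(J+n)$ and $|u|\leq|\mu|^k$ on $J+n$. Put $J_0=G^{-k}(J+n)$. Then $s(z)\in s(J_0)$, we have $|u|\leq1$ on $J_0$, and
\[
|s(J_0)|=|\lambda|^{-k}\delta\leq Cd^{-k}\leq C\delta^{\log d/\log|\mu|}.
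\]
Since $d\geq2$, Lemma \ref{lem s} gives $|J_0|\leq|J|^c$ for a constant $c>0$. The arc $J_0$ lies in a fixed ball, and we slide it to $z$ to get $J_1=J_2=J_3$.
\end{proof}

\section{Rigidity of DA maps}\label{sec rigidity}

\subsection{Proof of Theorem \ref{thm C}}

We begin with three estimates which rely on the uniform continuity of $\phi$ and $\psi$. Given $\e>0$, we fix $\eta=\eta(\e)\in(0,1)$ such that $\phi$, $\phi\circ F^{-1}$ and $\psi$ oscillate by at most $\e$ on sets of diameter at most $2\eta$.

\begin{lem}\label{lem holonomy}
Fix $R$. If $J$ and $K$ are $R$-related and $t=-\log|J|\to\infty$, then $|\wh K|=|\wh J|e^{o(t)}$ and $|K|=|J|e^{o(t)}$.
\end{lem}

\begin{proof}
The second estimate is the first one for $f=g$ and $h={\rm Id}$. For the first, we may assume that $J,K\subset B(0,R)$ and $s_G(J)=s_G(K)$. By \eqref{eq factor}, the unstable holonomy of $F$ maps $\wh J$ onto $\wh K$, along arcs of bounded length. So there is $j_0=j_0(\e)$ such that $F^{-j}\wh J$ and $F^{-j}\wh K$ are at Hausdorff distance less than $\eta/4$ for all $j\geq j_0$.

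Let $k\geq j_0$ be the first time at which $F^{-k}\wh J$ has diameter at least $\eta$. Since $H(F^{-j}\wh J)=G^{-j}J$ has length at least $e^{aj-t-C}$, this time exists and $k\leq t/a+C_\e$. Both $F^{-k}\wh J$ and $F^{-k}\wh K$ have length in $[\eta/2,C_\e]$. For $j_0\leq j<k$, the set $F^{-j}(\wh J\cup\wh K)$ has diameter at most $2\eta$. Thus \eqref{eq mvt} gives
\[
\big|\log|\wh K|-\log|\wh J|\big|\leq\e k+C_\e\leq \e t/a+C_\e.\qedhere
\]
\end{proof}

\begin{lem}\label{lem start}
Property $(Q_0)$ holds.
\end{lem}

\begin{proof}
We use Pliss' argument \cite{Pl72}. Suppose that for some $\e>0$ there are arbitrarily large $k$ and points $x\in\Lambda$ with $S_k\phi(x)\geq2\e k$. Choose $j\in[0,k]$ maximizing $S_j\phi(x)-\e j$, and put $y=F^jx$. Then $j\to\infty$ with $k$, and $S_i\phi(F^{-i}y)\geq\e i$ for $0\leq i\leq j$.

Let $I$ be the center arc of length $\eta$ centered at $y$. By \eqref{eq mvt} and induction, $|F^{-i}I|\leq\eta$ for $0\leq i\leq j$. Hence $|HI|=|G^jHF^{-j}I|\leq Ce^{-aj}$. Passing to a limit modulo $\ZZ^2$, we find a center arc of length $\eta$, centered at a point of $\Lambda$, on which $H$ is constant. This contradicts the definition of $\Lambda$.
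\end{proof}

\begin{lem}\label{lem distortion}
Fix $M>0$. Let $I$ be a center arc through $x\in\Lambda$ with $|I|\leq e^{-t}$, and let $0\leq k\leq Mt$. Then, as $t\to\infty$,
\[
|F^kI|=e^{S_k\phi(x)+o(t)}|I|,\qquad |G^kHI|=e^{S_k\psi(x)+o(t)}|HI|.
\]
\end{lem}

\begin{proof}
Let $\e<1/(2M)$. By $(Q_0)$, we have $S_j\phi(x)\leq\e j+C_\e$ for all $j$. For large $t$, induction and \eqref{eq mvt} give $|F^jI|\leq e^{2\e j+C_\e-t}\leq\eta$ for all $j\leq k$. So $S_k\phi$ and $S_k\psi$ oscillate by at most $\e Mt$ on $I$, and we conclude by \eqref{eq mvt}.
\end{proof}

Now fix a stable leaf of $G$. The image under $H$ of length on the corresponding center leaf is a locally finite measure, which gives mass $|\wh J|$ to $J$. By Lebesgue's differentiation theorem, there is a point $z$ on the leaf such that
\begin{equation}\label{eq good}
|\wh J|\leq C|J|\qquad\text{for all short stable arcs } J\ni z.
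\end{equation}
Let $c$ be given by Proposition \ref{prop move} for this point.

\begin{lem}\label{lem gain}
Let $0\leq\theta<1$ and $\theta'=\theta+c(1-\theta)$. Then $(Q_\theta)$ implies $(P_{\theta'})$ and $(Q_{\theta'})$.
\end{lem}

\begin{proof}
Let $t=-\log|J|\to\infty$, and take $k,n,J_0,\dots,J_3$ from Proposition \ref{prop move}. Since $e^{ak-C}|J|\leq|J_0|\leq|J|^c$, we have $k=O(t)$ and $ct\leq-\log|J_0|\leq t+C$. By \eqref{eq good} for $J_3$ and three applications of Lemma \ref{lem holonomy},
\[
|\wh J_0|\leq|J_0|e^{o(t)}\leq e^{-ct/2}.
\]
So Lemma \ref{lem distortion} applies to $\wh J_0$ and a point $x\in\wh J_0\cap\Lambda$. As $F^k\wh J_0=\wh J+n$, property $(Q_\theta)$ yields
\[
\frac{|\wh J|}{|\wh J_0|}=e^{S_k\phi(x)+o(t)}\leq e^{\theta S_k\psi(x)+o(t)}=\Big(\frac{|J|}{|J_0|}\Big)^{\theta}e^{o(t)}.
\]
Therefore $|\wh J|\leq|J|^\theta|J_0|^{1-\theta}e^{o(t)}\leq|J|^{\theta'}e^{o(t)}$, which is $(P_{\theta'})$.

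Next fix $\e>0$, let $x\in\Lambda$ be arbitrary, and let $k\to\infty$. Let $I$ be the center arc of length $e^{-\e k}$ centered at $x$. Then $J=G^kHI$ is a stable arc and $\wh J\supset F^kI$. By Lemma \ref{lem distortion} and $(P_{\theta'})$,
\[
e^{S_k\phi(x)-\e k+o(k)}\leq|\wh J|\leq|J|^{\theta'-o(1)}\leq e^{\theta'S_k\psi(x)+o(k)}.
\]
Since $\e$ is arbitrary, $(Q_{\theta'})$ follows.
\end{proof}

By Lemmas \ref{lem start} and \ref{lem gain}, both properties hold for $\theta=1-(1-c)^i$ and every $i\geq1$. These exponents tend to $1$ and $\psi$ is bounded, so $(P_1)$ and $(Q_1)$ hold. Theorem \ref{thm C} is proved. \qed

\subsection{Proof of the $C^r$ part of Theorem \ref{thm B}}

We now know that $f$ is Anosov and that $H$ is a homeomorphism preserving the stable and unstable foliations. What remains is a version of the classical passage from exponents to smoothness; compare \cite{dL92}.

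For $C^r$ Anosov maps with $r>1$, the stable leaves are uniformly $C^r$ and the stable bundle is H\"older continuous \cite{Pr76,KH95}. This gives \emph{bounded distortion}: if $x$ and $y$ lie at bounded distance on a stable (resp.\ unstable) leaf of $F$, then $|\phi(F^jx)-\phi(F^jy)|$ decays at a uniform exponential rate as $j\to+\infty$ (resp.\ $j\to-\infty$). The same holds for $\psi$, by applying this to $G$, $Hx$ and $Hy$.

\begin{lem}\label{lem lipschitz}
We have $|I|\leq C|HI|$ for all stable arcs $I$ of $F$ with $|I|\leq1$.
\end{lem}

\begin{proof}
Let $b_k=\max S_k(\phi-\psi)$, attained at $x$. Choose $y\in x+\ZZ^2$ at bounded distance from $F^kx$. The point $w$ with $s_F(w)=s_F(F^kx)$ and $u_F(w)=u_F(y)$ is at bounded distance from both. Evaluating $S_{2k}(\phi-\psi)$ at $F^{-k}w$ and using bounded distortion, we get $b_{2k}\geq2b_k-C_1$ with $C_1$ independent of $k$. So $b_{2^ik}-C_1\geq2^i(b_k-C_1)$ for all $i$, and $(Q_1)$ forces $b_k\leq C_1$.

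Let $k\geq0$ be the first time with $|F^{-k}I|\geq1$. Then $|F^{-k}I|\leq C$, and $|HF^{-k}I|\geq1/C$ by compactness. The lemma follows from \eqref{eq mvt}, bounded distortion and $b_k\leq C_1$.
\end{proof}

Being monotone on stable leaves, $H$ has a finite derivative along the leaf at some point $p$. By Lemma \ref{lem lipschitz}, this derivative is not zero.

We use the standard affine parameter on the stable leaf of $x$, in which an arc $I$ has length
\[
|I|_x=\int_I\exp\Big(\sum_{j\geq0}\big(\phi(F^jy)-\phi(F^jx)\big)\Big)\,dy.
\]
On bounded arcs the terms of the series are exponentially small in the $C^{r-1}$ norm, so this is a $C^r$ parameter. Moving $x$ along the leaf multiplies $|\cdot|_x$ by a constant, and $|FI|_{Fx}=e^{\phi(x)}|I|_x$. Hence, for two arcs in one leaf, the ratio $[I:I']=|I|_x/|I'|_x$ is independent of $x$ and invariant under $F$ and $\ZZ^2$. It depends continuously on the arcs, and it is asymptotic to $|I|/|I'|$ when $I\cup I'$ shrinks to a point. Define the same ratio for $G$. We claim that
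\begin{equation}\label{eq affine}
[HI:HI']=[I:I'].
\end{equation}

Let $q$ be an accumulation point of $F^{-k}p$ modulo $\ZZ^2$, and suppose first that $I$ and $I'$ have $q$ as an endpoint. Along a subsequence and modulo $\ZZ^2$, they are limits of arcs $I_k$ and $I_k'$ with endpoint $F^{-k}p$. The arcs $F^kI_k$ and $F^kI'_k$ shrink to their endpoint $p$, so
\[
\frac{[HI:HI']}{[I:I']}=\lim\frac{[HF^kI_k:HF^kI'_k]}{[F^kI_k:F^kI'_k]}=1
\]
by the choice of $p$. By additivity of length, \eqref{eq affine} holds for all arcs in the leaf of $q$. The translates of this leaf are dense by Lemma \ref{lem lattice} and \eqref{eq deck}, so \eqref{eq affine} holds in every leaf.

Thus $H$ is affine on each stable leaf with respect to $C^r$ parameters. This finishes the proof of Theorem \ref{thm B}. \qed

\section{DA maps without Anosov factors}\label{sec example}

Theorem \ref{thm A} rests on the following obstruction, which uses only Lemma \ref{lem s} and \eqref{eq factor}.

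\begin{lem}\label{lem obstruction}
Suppose that $f$ is semi-conjugate to an Anosov map, and let $p,q$ be periodic points of the lift $F$. Then $s_F(p+n)=s_F(q+n)$ for all $n\in\ZZ^2$.
\end{lem}

\begin{proof}
The only periodic point of $A$ in $\RR^2$ is $0$, so $\Phi_F(p)=\Phi_F(q)$. As $\Phi_G$ is injective, \eqref{eq factor} gives $Hp=Hq$. Hence $H(p+n)=H(q+n)$, and we apply $s_G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm A}]
We rescale a deformation of the usual DA type (see \cite[Section 17.2]{KH95} and \cite{GX26}). Choose smooth compactly supported functions $\xi,\beta:\RR\to\RR$ such that $0\leq\xi\leq1$, $\xi=1$ near $0$, $\beta$ is odd, and
\[
\beta(1)=|\lambda|^{-1}-1,\qquad\beta'(1)=0,\qquad-1<\beta'<|\mu/\lambda|-1.
\]
This is possible because $|\mu|>1$. For small $\e>0$ put
\[
F_\e(x)=Ax+\e\sum_{m\in\ZZ^2}B\Big(\frac{x-m}{\e}\Big),\qquad B(x)=\big(\lambda\,\xi(x^u)\beta(x^s),\,0\big).
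\]
The summands have disjoint supports. The matrix $DF_\e$ is upper triangular. Its second diagonal entry is $\mu$, and the modulus of the first lies in a compact subset of $(0,|\mu|)$. So $F_\e$ is the lift of a DA map $f_\e$ homotopic to $A$. The points $p^\pm=(\pm\e,0)$ are fixed by $F_\e^2$, with derivative $A^2$.

Choose $n\in\ZZ^2\setminus A\ZZ^2$, so that $A^{-j}n\notin\ZZ^2$ for all $j\geq1$. Given $N$, if $\e$ is small enough, the points $A^{-j}(p^\pm+n)$ with $1\leq j\leq N$ lie outside the support of $F_\e-A$. They therefore equal $F_\e^{-j}(p^\pm+n)$, and \eqref{eq series} gives
\[
\big|s_{F_\e}(p^\pm+n)-(n^s\pm\e)\big|\leq C|\lambda|^N\e,
\]
with $C$ independent of $N$ and $\e$. Fix $N$ with $C|\lambda|^N<1$, and then fix $\e$. We get
\[
s_{F_\e}(p^++n)\neq s_{F_\e}(p^-+n).
\]

Every $f$ which is $C^1$-close to $f_\e$ is a DA map, since partial hyperbolicity is an open condition. The hyperbolic periodic points $p^\pm$ persist for its lift $F$ close to $F_\e$. By \eqref{eq series}, $s_F(x)$ depends continuously on $(F,x)$, so the last inequality persists as well. By Lemma \ref{lem obstruction}, $f$ is not semi-conjugate to any Anosov map.
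\end{proof}

\end{document}
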